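\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{{\bf p}}
\newcommand{\x}{{\bf x}}
\newcommand{\E}{{\rm E}}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\db}{\bar\partial}
\newcommand{\dt}{\tilde\delta}
\newcommand{\om}{\omega}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\br}[2]{\langle #1|#2\rangle}

\begin{document}
\title{Minimal Length and Ultraviolet Regularisation\\ at Arbitrary Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A minimal uncertainty in position is known to remove the short distance singularities from the Feynman graphs of euclidean charged $\phi^4$-theory. We construct this theory nonperturbatively, for every positive mass and every coupling. On any geometry with normalisable maximal localisation vectors the correlation functions obey the bounds of the free theory, uniformly in the volume. On the example geometry of Kempf and Mangano the infinite volume limit exists and is independent of the volume cutoff. It is translation and rotation invariant, clustering and non-Gaussian. A volume averaged limit exists on the general invariant geometry. Normal ordering, in contrast, can make the partition function diverge although all graphs stay finite.
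\end{abstract}

\section{Introduction}
Arguments from gravity and from string theory indicate that positions cannot be resolved below some length $\Delta x_0$, presumably near the Planck length (for a review see \cite{garay}). This can be built into quantum theory through corrections to the commutation relations, which lead to uncertainty relations such as \cite{kmm}
\begin{equation}
\Delta x\,\Delta p\ge \frac{\hbar}{2}\left(1+\beta(\Delta p)^2\right),\qquad \beta>0 .
\end{equation}
The position eigenvectors are then replaced by normalisable vectors $\ket{x}$ of maximal localisation.

Kempf and Mangano \cite{km} used these vectors to define the pointwise product of fields, and with it euclidean charged $\phi^4$-theory. Its graphs are built from the two kernels ($\hbar=c=1$)
\begin{equation}
\dt(x,y)=\br{x}{y},\qquad G(x,y)=\bra{x}C\ket{y},\qquad C:=(\p^2+m^2)^{-1}.
\label{kernels}
\end{equation}
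Both are bounded, so no graph is singular at short distances, see also \cite{k96}. This is a statement about the integrands of individual graphs. It does not say whether there is a theory behind the series, and the possibility of divergencies of a new kind was explicitly left open in \cite{km}.

Later work has clarified the kinematics. The exact maximal localisation vectors were found in \cite{dgs}, and the minimal length has been related to a bound on wave numbers and to sampling theory \cite{k00,pdk,bpw}. For the related theories with a form factor in the propagator and a local vertex, functional integrals are studied e.g.\ in \cite{bernard}. A recent one-loop analysis stresses that finite graphs do not prevent such theories from becoming strongly coupled \cite{wagner}. To our knowledge the theory of \cite{km} has not been constructed in infinite volume at any nonzero coupling.

The usual constructive methods do not reach strong coupling here. Cluster expansions need a small coupling, and correlation inequalities need a ferromagnetic action \cite{gj,bfs}, whereas the kernels in Eq.\ref{kernels} oscillate. Convexity methods \cite{bl,hs} fail as well. As we will see, the interaction has flat directions and the action is not convex.

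The mechanism which we use instead is simple. The interaction is the squared norm of the field $\phi*\phi$, and this field depends on $\phi$ but not on $\bar\phi$. The \emph{complex} Hessian of the interaction is therefore positive, on every geometry and at every coupling. Together with charge conservation this positivity can do the work of convexity.

Our aim is to show the following, for all $m>0$ and all couplings $\lambda\ge0$.
\begin{enumerate}
\item On every geometry the correlation functions are bounded uniformly in $\lambda$ and in the volume. The full propagator lies between the free one and the one dressed with tadpoles (Sec.\ref{sreg}).
\item If the kernels decay integrably, as they do in the example of \cite{km}, the infinite volume limit is unique, clustering and non-Gaussian. The Feynman series is its asymptotic expansion (Secs.\ref{svol}, \ref{sfey}).
\item On translation invariant geometries of finite bandwidth, an invariant, ergodic limit exists after volume averaging, with continuity in place of the decay condition (Sec.\ref{ssym}).
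\item A new kind of divergence does occur if the interaction is normal ordered (Sec.\ref{sno}).
\end{enumerate}
The first three results hold for vertices of any order $\phi^{2r}$.

Let us say where the tools come from. The basic inequality is H\"ormander's $\db$-estimate \cite{hormander}. That a circular symmetry turns it into a bound on variances goes back to Berndtsson and Cordero-Erausquin \cite{berndtsson,cordero}. Such bounds have recently been obtained for planar logarithmic gases, e.g.\ in \cite{chafai,bkm}. The correlation inequality of \cite{bc} gives our Eq.\ref{dom} to first order in $\lambda$. Closest in method is the work of Boursier and Lebl\'e on the one-component plasma \cite{boursier}. It proceeds from H\"ormander's estimate, through an argument of Combes-Thomas type \cite{ct}, to decay of correlations and uniqueness. Sec.\ref{svol} takes the same route. What the field theory requires in addition is a bound on all moments, and the control of a Hessian which grows with the field and decays only like a power of the distance.

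\section{General framework}
\subsection{Partition function}
\label{spart}
By a geometry we mean a separable Hilbert space $F$ of fields, a self-adjoint operator $\p^2\ge0$ on $F$, and unit vectors $\ket{x}\in F$ depending measurably on $x\in\R^n$. We assume no symmetry, and the position operators need not commute. We take $m>0$, so that
\begin{equation}
g:=\sup_x G(x,x)\le m^{-2}.
\end{equation}
A volume cutoff is an integrable function $\chi$ with $0\le\chi\le1$. Writing $\phi(x)=\br{x}{\phi}$ and fixing an integer $r\ge2$, we define the interaction
\begin{equation}
V=\lambda\,\br{Q}{Q},\qquad \ket{Q}=\int d^nx\ \chi(x)\,\phi(x)^r\,\ket{x}.
\label{V}
\end{equation}
For $r=2$ and $\chi=1$ we have $Q=\phi*\phi$. The action $\bra{\phi}\p^2+m^2\ket{\phi}+V$ is then that of \cite{km}, with constant factors absorbed into $\phi$ and $\lambda$.

To define the functional integral we choose vectors $e_j\in F$, labelled by a countable set $\Gamma$, with $\sum_j\ket{e_j}\bra{e_j}=1$. A Hilbert basis will do, but we allow overcomplete sets. We expand
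\begin{equation}
\br{f}{\phi}=\sum_j\bra{f}C^{1/2}\ket{e_j}\,z_j,\qquad
\phi(x)=\sum_j c_j(x)z_j,\qquad c_j(x):=\bra{x}C^{1/2}\ket{e_j}.
\end{equation}
In the free expectation $\E_0$ the $z_j$ are independent, with density $\pi^{-1}e^{-|z_j|^2}$. Thus $\E_0[\phi(x)\bar\phi(y)]=\sum_jc_j(x)\bar c_j(y)=G(x,y)$. The interacting expectation is
\begin{equation}
\E_\chi[A]=\frac{\E_0[A\,e^{-V}]}{\E_0[e^{-V}]}.
\end{equation}
It is well defined because $V$ is nonnegative and has finite free moments. The law of the field $\phi(x)$ depends only on $\dt$, $G$, $\lambda$ and $\chi$, not on the choice of the $e_j$.

An \emph{observable} is a polynomial in finitely many linear forms $\sum_ja_jz_j$, $a\in\ell^2$, and their conjugates. It is \emph{holomorphic} if no conjugates occur, and \emph{local} if all the forms are of the type $z_j$ or $\phi(x)$. A function has \emph{charge} $q$ if $A(e^{i\vartheta}z)=e^{iq\vartheta}A(z)$. Since $V$ is neutral, charged observables have zero expectation.

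We will derive all estimates with the variables $z_j$ outside a finite set $\Lambda\subset\Gamma$ put to zero. As $\Lambda\uparrow\Gamma$ the truncated $\phi(x)$ converge in every $L^p$ of the free measure, boundedly in $x$. By Minkowski's inequality so do $Q$ and $V$. Since $|e^{-V}-e^{-V'}|\le|V-V'|$, the truncated expectations converge to $\E_\chi$, and estimates which are uniform in $\Lambda$ carry over. The sign $\lesssim$ stands for an inequality up to a constant which is independent of $\Lambda$ and $\chi$, and bounded for bounded $\lambda$.

\subsection{Positivity of the vertex}
Let $\E$ be the truncated expectation, with weight $e^{-S}$, where $S=\sum_{j\in\Lambda}|z_j|^2+V$. We write $\partial_j=\partial/\partial z_j$ and $\db_j=\partial/\partial\bar z_j$. Since $Q$ is holomorphic,
\begin{equation}
H_{jk}:=\db_j\partial_kS=\delta_{jk}+W_{jk},\qquad W_{jk}=\lambda\,\br{\partial_jQ}{\partial_kQ}.
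\end{equation}
$W$ is a Gram matrix, so that $H\ge1$ for every field configuration. Explicitly,
\begin{equation}
W_{jk}=\lambda r^2\!\int\! d^nx\,d^ny\ \chi(x)\chi(y)\,\bar c_j(x)\bar\phi(x)^{r-1}\,\dt(x,y)\,\phi(y)^{r-1}c_k(y).
\label{W}
\end{equation}
Let $(A,B)=\E[\bar AB]$ and $\|A\|^2=(A,A)$, with a sum over components in the case of vectors such as $\db A=(\db_jA)_j$. The adjoint of $\db_j$ is $\db_j^\dagger=-\partial_j+(\partial_jS)$, and $[\db_j,\db_k^\dagger]=H_{jk}$. The operators
\begin{equation}
L=\sum_j\db_j^\dagger\db_j,\qquad \Box=L+H\ge1,
\end{equation}
acting on functions and on vectors respectively, therefore obey $\db L=\Box\,\db$.

In the Appendix we show that both are essentially self-adjoint on $C_c^\infty$. We also show that, if $A$ has charge $q\le0$,
\begin{equation}
\Cov(B,A):=\E[\bar BA]-\E[\bar B]\,\E[A]=(\db B,\ \Box^{-1}\db A).
\label{cov}
\end{equation}
Here $A$ and $B$ may be polynomials or elements of $C_c^\infty$. In particular we have H\"ormander's estimate in the form
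\begin{equation}
|\Cov(B,A)|\le\|\db B\|\ \|\db A\|.
\label{hor}
\end{equation}
It improves with the charge. We claim that $L\ge k$ on functions of charge $-k$, i.e.
\begin{equation}
k\,\|A\|^2\le\|\db A\|^2 .
\label{ladder}
\end{equation}
This is trivial for $k=0$. Assume that it holds for $k-1$. Since $H$ is neutral, the vectors with components of charge $-(k-1)$ form a reducing subspace for $\Box$, and on it $\Box\ge(k-1)+1$. If $A$ has charge $-k$, then $\db A$ lies in this subspace and $\E[A]=0$. Eq.\ref{cov} with $B=A$ gives Eq.\ref{ladder}. As $C_c^\infty$ is a core, this completes the induction.

\subsection{Regularisation}
\label{sreg}
We define the full propagator by $\bra{f}{\cal G}_\chi\ket{f}=\E_\chi|\br{f}{\phi}|^2$. The tadpole graph is the operator
\begin{equation}
\Sigma_\chi=\lambda\, r\,r!\int d^nx\,d^ny\ \chi(x)\chi(y)\,\dt(x,y)\,G(y,x)^{r-1}\,\ket{x}\bra{y}.
\label{tad}
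\end{equation}

\noindent{\bf Result 1.} {\it On every geometry, for all $\lambda\ge0$, all $\chi$ and every holomorphic observable $P$,
\begin{equation}
\E_\chi|P|^2\le\E_0|P|^2 .
\label{dom}
\end{equation}
Further, as operators on $F$,}
\begin{equation}
\frac{1}{\p^2+m^2+\Sigma_\chi}\ \le\ {\cal G}_\chi\ \le\ \frac{1}{\p^2+m^2}.
\label{sandwich}
\end{equation}

To prove Eq.\ref{dom}, let $P$ first be homogeneous of degree $k$. Then $\bar P$ has charge $-k$, and Eq.\ref{ladder} gives $\E|P|^2\le k^{-1}\sum_j\E|\partial_jP|^2$. Iterating,
\begin{equation}
\E|P|^2\le\frac1{k!}\sum_{j_1,\dots,j_k}|\partial_{j_1}\cdots\partial_{j_k}P|^2=\E_0|P|^2,
\end{equation}
where the last step is Wick's theorem. Different degrees are orthogonal in both measures, so Eq.\ref{dom} follows. The case $k=1$ is the upper bound in Eq.\ref{sandwich}.

For the lower bound we use the Cram\'er-Rao argument. Let $X=\sum\bar a_jz_j$ and $Y=\sum\bar b_j\db_jS$. Integration by parts gives
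\[
\E[\bar XY]=\sum_j\bar b_ja_j,\qquad \E|Y|^2=|b|^2+\lambda\,\E\Big\|\sum_kb_k\partial_kQ\Big\|_F^2 .
\]
The components of $\sum b_k\partial_kQ$ are holomorphic, so by Eq.\ref{dom} the last term is at most its free value. For $\Lambda\uparrow\Gamma$ this value tends to $\bra{f}\Sigma_\chi\ket{f}$, where $f=C^{1/2}\sum b_ke_k$. The Schwarz inequality now yields
\begin{equation}
\Big|\sum_j\bar b_ja_j\Big|^2\le\E_\chi|X|^2\ \Big(|b|^2+\bra{f}\Sigma_\chi\ket{f}\Big),
\label{cr}
\end{equation}
first for finitely supported $a,b$, and by continuity for all $a,b\in\ell^2$. We choose $X=\br{\psi}{\phi}$ and $b_j=\br{e_j}{h}$, with $h=(1+C^{1/2}\Sigma_\chi C^{1/2})^{-1}C^{1/2}\psi$. This gives $\bra{\psi}{\cal G}_\chi\ket{\psi}\ge\bra{\psi}(C^{-1}+\Sigma_\chi)^{-1}\ket{\psi}$, as claimed.

\medskip
Let us draw the consequences. Taking $P=\phi(x)^k$ and using H\"older's inequality,
\begin{equation}
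\big|\E_\chi[\phi(x_1)\cdots\phi(x_k)\,\bar\phi(y_1)\cdots\bar\phi(y_k)]\big|\le k!\,g^k
\label{moments}
\end{equation}
at all points, coinciding or not. The generating functional obeys
\begin{equation}
\frac{Z[J]}{Z[0]}=\E_\chi\, e^{\br{J}{\phi}+\br{\phi}{J}}=\sum_k\frac{\E_\chi|\br{J}{\phi}|^{2k}}{(k!)^2}\le e^{\bra{J}C\ket{J}}.
\end{equation}
Neither bound involves $\lambda$ or $\chi$. Thus no geometry can produce a divergence in the full correlation functions.

By a diagonal argument, every sequence $\chi\to1$ has a subsequence along which all moments of the $z_j$ converge. Eq.\ref{dom} makes the tails of linear forms uniformly small, so that all observables converge. The limits have Gaussian bounds and are therefore the moments of a unique probability measure.

The lower bound prevents such a limit from collapsing to $\phi=0$. Assume that $\int d^nx\,\ket{x}\bra{x}\le D$ for some constant $D$. Then $\|\int d^nx\,h(x)\ket{x}\|_F^2\le D\int|h|^2$, and hence
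\begin{equation}
\bra{f}\Sigma_\chi\ket{f}=\lambda r^2\,\E_0\Big\|\int\! d^nx\,\chi(x)\phi(x)^{r-1}f(x)\ket{x}\Big\|_F^2\le\lambda\, r\,r!\,g^{r-1}D^2\,\br{f}{f}
\label{sigmabound}
\end{equation}
for all $\chi$. The constant is finite because the minimal length makes $g$ finite.

\subsection{Infinite volume limit}
\label{svol}
We now remove the subsequences. Let $\om(x)=(1+|x|^2)^{1/2}$. We assume that $\Gamma$ is a lattice in $\R^n$ and that, for some $\nu>n$,
\begin{equation}
|\dt(x,y)|\lesssim\om(x-y)^{-\nu},\qquad |c_j(x)|\lesssim\om(x-j)^{-\nu}.
\label{decay}
\end{equation}
Translation invariance is not required. We will repeatedly use that $\om^{-\nu}*\om^{-\nu}\lesssim\om^{-\nu}$, for sums as for integrals. Thus $G$ decays like $\dt$, and $D<\infty$ by Schur's test. If $B$ is a polynomial in the fields $\phi(x),\bar\phi(x)$, we denote by $B_y$ the same polynomial with all arguments shifted by $y$.

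\medskip
\noindent{\bf Result 2.} {\it Assume Eq.\ref{decay}. For every $\lambda\ge0$ and every local observable $A$,
\begin{equation}
\big|\E_\chi[A]-\E_{\chi'}[A]\big|^2\lesssim\int d^nx\ |\chi(x)-\chi'(x)|^2\,\om(x)^{-\nu}.
\label{cauchy}
\end{equation}
Hence $\E_\chi[A]$ has one and the same limit $\E_\infty[A]$ for all sequences $\chi\to1$ which converge pointwise. The limit is locally Lipschitz in $\lambda$, and it clusters:}
\begin{equation}
\big|\E_\infty[AB_y]-\E_\infty[A]\,\E_\infty[B_y]\big|\lesssim\om(y)^{-\nu/2}.
\label{cluster}
\end{equation}

The main step is to show that $\Box^{-1}\db A$ is concentrated near the points on which $A$ depends. In the Appendix we prove that, for local $A$,
\begin{equation}
\sum_j\om(j)^{\nu}\ \E\,\big|(\Box^{-1}\db A)_j\big|^2\lesssim1 .
\label{loc}
\end{equation}
If $A$ has charge $q\le0$, Eq.\ref{cov} then gives for every polynomial $B$
\begin{equation}
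|\Cov(B,A)|^2\lesssim\sum_j\om(j)^{-\nu}\,\|\db_jB\|^2 ,
\label{key}
\end{equation}
with a constant that does not depend on $B$.

For Eq.\ref{cauchy} it suffices to consider neutral $A$. Along $\chi_t=(1-t)\chi+t\chi'$ we have $\frac{d}{dt}\E[A]=-\Cov(\dot V,A)$. Now
\begin{equation}
\db_jV=\lambda r\int d^nx\,d^ny\ \chi(x)\chi(y)\,\bar c_j(x)\,\bar\phi(x)^{r-1}\,\dt(x,y)\,\phi(y)^r .
\label{force}
\end{equation}
Differentiating with respect to $t$ and using Eqs.\ref{moments}, \ref{decay}, we find
\[
\|\db_j\dot V\|\lesssim\int d^nx\,|\dot\chi(x)|\,\om(x-j)^{-\nu}\lesssim\Big(\int d^nx\,|\dot\chi(x)|^2\,\om(x-j)^{-\nu}\Big)^{1/2}.
\]
Inserting this into Eq.\ref{key}, summing over $j$ and integrating over $t$ gives Eq.\ref{cauchy}.

Similarly, $\frac{d}{d\lambda}\E[A]=-\Cov(\br{Q}{Q},A)$ and $\|\db_j\br{Q}{Q}\|\lesssim1$. By Eq.\ref{key} the derivative is bounded uniformly in the volume, which gives the Lipschitz property.

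Finally, $\|\db_j\bar B_y\|\lesssim\om(j-y)^{-\nu}$, so that Eq.\ref{key} gives Eq.\ref{cluster} for $q\le0$. The case $q>0$ follows by complex conjugation, and a general $A$ is a finite sum of terms of definite charge. This proves Result 2.

Note that Eq.\ref{sandwich} also holds in the limit, with $\Sigma=\Sigma_{\chi=1}$, since we may let $\chi\to1$ in Eq.\ref{cr}.

\subsection{Feynman rules}
\label{sfey}
Still assuming Eq.\ref{decay}, let us check that $\E_\infty$ is the theory described by the Feynman rules, and that it is not free. Let $U_j$ denote Eq.\ref{force} with $\chi=1$. Integration by parts in the truncated integral, followed by dominated convergence, gives for local $A$
\begin{equation}
\E_\infty[\db_jA]=\E_\infty[A\,(z_j+U_j)].
\label{sd0}
\end{equation}
For a polynomial $A$ in the fields at points $x_i$, we multiply by $c_j(x)$ and sum over $j$:
\begin{align}
\E_\infty[\phi(x)A]={}&\sum_iG(x,x_i)\,\E_\infty\Big[\frac{\partial A}{\partial\bar\phi(x_i)}\Big]\nonumber\\
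&-\lambda r\int d^ny\,d^ny'\ G(x,y)\,\dt(y,y')\,\E_\infty\big[A\,\bar\phi(y)^{r-1}\phi(y')^r\big].
\end{align}
These are the Schwinger-Dyson equations, and their iteration generates the Feynman series (compare \cite{bfs}). Each step either removes two fields or supplies a factor $\lambda$. After finitely many steps we therefore have the series up to order $\lambda^{N-1}$, and finitely many remainder terms with a factor $\lambda^N$.

Every new vertex is attached to an earlier point by the integrable kernels $G$ and $\dt$. All other factors are bounded, by Eq.\ref{moments}. Thus every graph converges absolutely, and the remainder is at most $K_N\lambda^N$, with $K_N$ independent of $\lambda$. The series is asymptotic to $\E_\infty$.

Now let $\lambda>0$ and suppose that $\phi$ were Gaussian under $\E_\infty$. The linear forms in $z$ which are orthogonal to all $\phi(x)$ do not enter $V$, so they stay free and independent of $\phi$. Hence $z$ would be Gaussian too. Its covariance $K$ is bounded by Eq.\ref{dom}, and has a bounded inverse by Eqs.\ref{cr}, \ref{sigmabound}. Gaussian integration by parts gives $\E_\infty[\db_jA]=\E_\infty[A\,(K^{-1}z)_j]$. Polynomials are dense in $L^2$, so comparison with Eq.\ref{sd0} shows that $U_j$ is almost surely equal to a linear form in $z$.

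By the Cameron-Martin theorem \cite{bogachev}, null sets are preserved by the shifts $z\to z+th$, with $t$ real and $h$ finitely supported. But $U_j(z+th)$ is a polynomial in $t$ with leading term $U_j(h)\,t^{2r-1}$, so that $U_j(h)=0$. Therefore $rV(h)=\sum_j\bar h_jU_j(h)=0$ for all such $h$, where $\chi=1$. By continuity the vertex vanishes identically. Apart from this empty case, $\E_\infty$ is non-Gaussian for every $\lambda>0$.

\subsection{External symmetry}
\label{ssym}
A euclidean motion which preserves $\dt$ and $G$ merely replaces $\chi$ by another cutoff. By Result 2 it is a symmetry of $\E_\infty$. In particular, the auxiliary lattice $\Gamma$ leaves no trace in the correlation functions.

Conversely, translation invariance allows us to drop Eq.\ref{decay}. Let $F=L^2(I)$, with $I$ a bounded open set of wave numbers $\rho$. Let $\p^2$ be a multiplication operator and let
\begin{equation}
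\br{\rho}{x}=u(\rho)\,e^{-ix\cdot\rho},\qquad \hat c(\rho):=u(\rho)\,\big(p(\rho)^2+m^2\big)^{-1/2},
\end{equation}
with $u$ real. We assume that $u$ and $\hat c$, extended by zero, are continuous on $\R^n$. This covers the translation and rotation invariant geometries with a minimal length, in the form given in \cite{dgs}. There $I$ is a ball, $p(\rho)$ is continuous on $I$, and $u$ is the lowest Dirichlet eigenfunction of the Laplacian.

As in sampling theory we take $\Gamma=a\mathbb{Z}^n$, with $a$ so small that the closure of $I$ lies inside the open cube $(-\pi/a,\pi/a)^n$. For $e_j$ we take the restriction of $(a/2\pi)^{n/2}e^{-ij\cdot\rho}$ to $I$. Then
\begin{equation}
\dt(x,y)=\int d^n\rho\ u^2e^{i(x-y)\cdot\rho},\qquad
c_j(x)=\Big(\frac{a}{2\pi}\Big)^{n/2}\!\int d^n\rho\ \hat c\ e^{i(x-j)\cdot\rho}.
\label{symbols}
\end{equation}
For a bounded open set $\Omega$, let $\E_\Omega$ be the expectation whose cutoff is the characteristic function of $\Omega$. Let $A_\Omega=|\Omega|^{-1}\int_\Omega d^ny\,A_y$.

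\medskip
\noindent{\bf Result 3.} {\it On every such geometry, for every $\lambda\ge0$ and every polynomial $A$ in the fields, the limit
\begin{equation}
\lim_{\ell\to\infty}\E_{\ell\Omega}[A_{\ell\Omega}]
\end{equation}
exists and is independent of $\Omega$. It defines a translation invariant, ergodic theory, which is rotation invariant if $u$ and $\p^2$ are. Its two-point function lies between a positive multiple of $G$ and $G$, in the sense of positive kernels.}

\medskip
We prove this by approximation. The proofs of Eq.\ref{dom} and of Result 2 used only a bounded positive kernel $\dt$ and the functions $c_j$. They therefore apply to Eq.\ref{symbols} with any pair of bounded symbols $u^2\ge0$ and $\hat c$ supported in the cube. Mollifying the given symbols, we obtain smooth ones which differ from them by at most $\epsilon$ in the supremum norm. Their kernels obey Eq.\ref{decay}. We mark their expectations by a superscript $\epsilon$.

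We claim that, uniformly in $\Omega$,
\begin{equation}
\big|\E_\Omega[A_\Omega]-\E^\epsilon_\Omega[A_\Omega]\big|\lesssim\epsilon .
\label{stab}
\end{equation}
Let $A$ be neutral and interpolate linearly between the symbols. We regard $\dt$ as an operator on $L^2(\R^n)$, and $c:z\mapsto\phi$ as an operator from $\ell^2$ to $L^2(\R^n)$. Their norms, and also $(\sum_j|c_j(x)|^2)^{1/2}$, are bounded by constants times the suprema of the symbols. For their derivatives along the interpolation these quantities are $O(\epsilon)$. By Eq.\ref{dom}, the explicit variation of $A_\Omega$ thus contributes $O(\epsilon)$. It remains to bound $\Cov(\dot V,A_\Omega)$.

The vector $\db A_\Omega$ is a finite sum of terms $|\Omega|^{-1}c^\dagger Y$. Each function $Y(x)$ is supported in a translate of $\Omega$ and has bounded moments. Hence
\begin{equation}
\|\db A_\Omega\|^2\lesssim|\Omega|^{-1}.
\label{avg}
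\end{equation}
By Eq.\ref{force}, $\db\dot V$ is a finite sum of terms proportional to $c^\dagger[\chi\bar P_1\,\dt(\chi P_2)]$. Here $P_1(x)$ and $P_2(x)$ are products of $r-1$ and of $r$ fields, and in each term one factor $c^\dagger$, $\dt$ or $\phi$ is differentiated. Both $P_1(x)$ and $P_3(x):=\dt(\chi P_2)(x)$ are holomorphic.

Eq.\ref{dom}, applied to their squares, bounds their fourth moments by the free ones. For a polynomial of degree at most $r$ in Gaussian variables, $\E_0|P|^4\le9^{r}(\E_0|P|^2)^2$ \cite{nelson}. The squared norm of each term is therefore
\begin{align*}
&\lesssim\|c\|^2\ \sup_x\E_0|P_1(x)|^2\int d^nx\ \E_0|P_3(x)|^2\\
&\le\|c\|^2\,\|\dt\|^2\ \sup_x\E_0|P_1(x)|^2\ \sup_x\E_0|P_2(x)|^2\ |\Omega|\ \lesssim\ \epsilon^2|\Omega| ,
\end{align*}
where the differentiated factor supplies $\epsilon^2$. Together with Eqs.\ref{hor} and \ref{avg} this proves Eq.\ref{stab}.

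For the smooth symbols, Eq.\ref{cauchy} and translation invariance show that $\E^\epsilon_{\ell\Omega}[A_y]\to\E^\epsilon_\infty[A]$ as the distance of $y$ from the complement of $\ell\Omega$ grows. The fraction of points of $\ell\Omega$ within any fixed distance of the complement tends to zero. Thus $\E^\epsilon_{\ell\Omega}[A_{\ell\Omega}]\to\E^\epsilon_\infty[A]$. By Eq.\ref{stab}, the limit in Result 3 exists and equals $\lim_{\epsilon\to0}\E_\infty^\epsilon[A]$.

This limit is translation invariant and independent of $\Omega$. Rotation invariance follows by rotating $\Omega$. Eqs.\ref{hor} and \ref{avg} bound the variance of $A_\Omega$ by a constant times $|\Omega|^{-1}$, for any cutoff and uniformly in $\epsilon$ (for positive charge we conjugate). The bound survives both limits, which gives ergodicity. The bounds on the two-point function follow from Eqs.\ref{sandwich} and \ref{sigmabound}, with $D=(2\pi)^n\max u^2$, and are not affected by averaging.

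\section{Explicit example}
We now set $r=2$ and apply the results to the geometry which was studied in detail in \cite{km}.

\subsection{Choice of commutation relations}
The positions commute among themselves, as do the momenta, and
\begin{equation}
[\x_i,\p_j]=i\left(\frac{\beta\p^2}{\sqrt{1+2\beta\p^2}-1}\,\delta_{ij}+\beta\p_i\p_j\right).
\end{equation}
As shown in \cite{km}, these relations are represented on the ball $|\rho|<R=\sqrt{2/\beta}$ by
\begin{equation}
\x_i=i\,\partial_{\rho_i},\qquad \p_i=\rho_i/v,\qquad v:=1-\rho^2/R^2 .
\end{equation}

\subsection{Maximally localised fields}
Two choices of $u$ are in use. The optimal squeezed state of \cite{km} is proportional to $v^\kappa$, with $2\kappa=1+\sqrt{1+n/2}$. The exact minimiser of \cite{dgs} is proportional to $|\rho|^{1-n/2}J_{n/2-1}(j_0|\rho|/R)$, where $j_0$ is the first positive zero of the Bessel function. This is $v$ times a smooth function, i.e.\ $\kappa=1$. In both cases $u>0$ inside the ball, and
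\begin{equation}
u^2=v^{2\kappa}\times\mbox{smooth},\qquad
\hat c=\frac{u\,v}{\sqrt{\rho^2+m^2v^2}}=v^{\kappa+1}\times\mbox{smooth},
\end{equation}
with factors that are smooth across the boundary.

The Fourier transform of $v^\sigma$, restricted to the ball, is proportional to $|x|^{-n/2-\sigma}J_{n/2+\sigma}(R|x|)$ \cite{sw}. It is therefore $O(\om(x)^{-\sigma-(n+1)/2})$. A smooth factor amounts to convolution with a Schwartz function and preserves this bound. Since $2\kappa\ge\kappa+1$, Eq.\ref{decay} holds with
\begin{equation}
\nu=\kappa+\frac{n+3}{2},
\end{equation}
provided that this exceeds $n$. That is so for both choices whenever $n\le4$. In four dimensions $\nu=4+\sqrt3/2$ for the squeezed states, and $\nu=9/2$ for the exact ones.

The vertex is not zero, since $f*f\ne0$ when $f(\rho)$ is a positive bump around the origin. Thus Result 2 and Sec.\ref{sfey} apply: \emph{for every $m>0$ and $\lambda>0$, the four-dimensional theory of \cite{km} has a unique infinite volume limit, which is translation and rotation invariant, clustering and non-Gaussian.} For $n>4$, Result 3 still applies.

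\subsection{Full propagator}
By translation invariance the full propagator is a function ${\cal G}(\rho)$. Fourier transformation of Eq.\ref{tad} gives $\Sigma=\lambda\,\tau(\rho)$, with
\begin{equation}
\tau(\rho)=4(2\pi)^{2n}\,u(\rho)^2\int d^n\rho'\ \frac{u(\rho+\rho')^2\,u(\rho')^2}{p(\rho')^2+m^2}.
\end{equation}
This function is bounded and continuous, and positive inside the ball. At any coupling, therefore,
\begin{equation}
\frac1{p^2+m^2+\lambda\tau(\rho)}\le{\cal G}(\rho)\le\frac1{p^2+m^2}.
\label{gex}
\end{equation}
For the squeezed states in four dimensions, $u^2=(9+5\sqrt3)(\beta/2\pi)^2v^{1+\sqrt3}$. The constant in Eq.\ref{moments} then obeys
\begin{equation}
g\le\int d^4\rho\ \frac{u^2v^2}{\rho^2}=\frac{21+11\sqrt3}{26}\,\beta .
\end{equation}
All correlation functions are thus bounded in terms of the minimal length alone.

Eq.\ref{gex} also excludes a Wick rotation in the sense of Osterwalder and Schrader \cite{gj}, by a standard argument. Let $s(t)$ be the two-point function at distance $t$. It is the Fourier transform of the nonzero, nonnegative function $u^2{\cal G}$, which has compact support. Hence $s(t)=s(0)(1-s_2t^2+O(t^4))$, with $s(0)>0$ and $s_2>0$. Reflection positivity would require $s(t)^2\le s(0)s(2t)$. This fails for small $t>0$, at every coupling.

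\subsection{Normal ordering}
\label{sno}
One might suspect that finite graphs and a nonnegative interaction always suffice for the functional integral to exist. The example shows that they do not.

Let $f$ be supported in a small neighbourhood of a point $\rho_0$ with $R/2<|\rho_0|<R$. Then $f(x)^2$ contains only wave numbers near $2\rho_0$. These lie outside the ball, so that $f*f=0$ and the interaction has a flat direction. For two positive bumps $f_\pm$ around $\pm\rho_0$ we have $V(f_\pm)=0$ but $V(f_++f_-)>0$. Hence $V$ is not convex, and by scaling neither is the action, for any $\lambda>0$.

It is remarked in \cite{km} that the tadpole could be removed by normal ordering. Up to a constant, this replaces $V$ by $V-\bra{\phi}\Sigma_\chi\ket{\phi}$. It only deletes graphs, so all graphs remain finite. Let us choose cutoffs $\chi(x)=\chi_1(x/\ell)$, where $\chi_1$ is a Schwartz function with $0\le\chi_1\le\chi_1(0)=1$ whose Fourier transform has compact support. We define
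\begin{equation}
\lambda_*=\inf_{R/2<|\rho|<R}\ \frac{p(\rho)^2+m^2}{\tau(\rho)}<\infty .
\end{equation}

\noindent{\bf Result 4.} {\it For $\lambda>\lambda_*$ and all sufficiently large finite $\ell$,}
\begin{equation}
\E_0\big[e^{-V+\bra{\phi}\Sigma_\chi\ket{\phi}}\big]=\infty .
\label{div}
\end{equation}

Indeed, we can choose a smooth $f$ as above with $\bra{f}\Sigma\ket{f}>\bra{f}\p^2+m^2\ket{f}$. The cutoff shifts wave numbers only by $O(1/\ell)$, and $\bra{f}\Sigma_\chi\ket{f}\to\bra{f}\Sigma\ket{f}$. For large $\ell$ we thus have
\[
Q(f)=0,\qquad \Delta:=\bra{f}\Sigma_\chi-\p^2-m^2\ket{f}>0 .
\]
It follows that $Q(\phi+tf)=Q(\phi)+2t\xi$, where $\xi=\int d^nx\,\chi(x)\phi(x)f(x)\ket{x}$. We now shift $\phi\to\phi+tf$ in Eq.\ref{div}, which does not change the value of the integral. Including the Cameron-Martin factor, the exponent becomes
\begin{equation}
t^2\big(\Delta-4\lambda\br{\xi}{\xi}\big)+tY_1+Y_0,
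\end{equation}
where $Y_0$ and $Y_1$ are almost surely finite and independent of $t$. As $\xi$ is a centred Gaussian vector in $F$, every ball around the origin has positive probability \cite{bogachev}. On the event $4\lambda\br{\xi}{\xi}<\Delta$ the exponent tends to $+\infty$ with $t$. Eq.\ref{div} follows from Fatou's lemma.

\section{Summary and Outlook}
The regularisation of charged scalar theory by a minimal length holds beyond perturbation theory. Writing the vertex as the norm of a product of fields makes its complex Hessian positive. This bounds the correlation functions on every geometry, and it yields a unique interacting theory at every coupling when the kernels decay integrably. Translation and rotation invariance are kept exactly.

The construction has limits. It needs a charged field and a positive bare $m^2$, and Result 4 shows that positivity of the quadratic part of the action cannot simply be dropped. It therefore does not reach the regime in which a negative mass counterterm is tuned to keep the particle light at fixed coupling. Nor does it address the limit $\Delta x_0\to0$, so that there is no conflict with the triviality bounds of \cite{wagner}. Uniqueness refers to the limits of the cutoff theories defined in Sec.\ref{spart}.

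It remains open whether the normal ordered theory exists in infinite volume for small $\lambda$, and whether real fields can be treated at strong coupling. Since reflection positivity fails, a lorentzian version of the theory will need a different notion of Wick rotation.

\section*{Appendix}
We prove Eqs.\ref{cov} and \ref{loc}. Throughout, $\Lambda$ is finite.

\subsection*{Self-adjointness and weights in field space}
Let $\alpha$ be a smooth vector, and let $\eta(z)$ be a real Lipschitz function of compact support. Integration by parts gives
\begin{align}
{\rm Re}\,(\eta^2\alpha,\Box\alpha)&=(\eta\alpha,H\eta\alpha)+\sum_j\|\db_j(\eta\alpha)\|^2-\big\|\,|\db\eta|\,\alpha\big\|^2\nonumber\\
&\ge\|\eta\alpha\|^2-\big\|\,|\db\eta|\,\alpha\big\|^2 .
\label{ims}
\end{align}
Suppose that $\alpha\in L^2$ solves $\Box\alpha=0$ as a distribution. By ellipticity $\alpha$ is smooth. Letting $\eta\uparrow1$ with $\sup|\db\eta|\to0$ gives $\alpha=0$. As $\Box\ge1$ on $C_c^\infty$, it follows that $\Box$ is essentially self-adjoint there. It also follows that, for $\gamma\in L^2$, the vector $\Box^{-1}\gamma$ is the only $L^2$ solution of $\Box\alpha=\gamma$. The same argument applies to $\Box+\epsilon$ and $L+\epsilon$, for $\epsilon>0$.

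Eq.\ref{ims} also gives an estimate of Agmon's type \cite{agmon}. Let $\gamma\in L^2$ be smooth, and let $\eta>0$ be locally Lipschitz with $|\db\eta|\le\eta/2$. Then
\begin{equation}
\|\eta\,\Box^{-1}\gamma\|\le\tfrac43\,\|\eta\gamma\| .
\label{agmon}
\end{equation}
To see this, put $\alpha=\Box^{-1}\gamma$ and $\eta_T=\min(\eta,T)$. Since $\alpha\in L^2$, Eq.\ref{ims} extends to the bounded Lipschitz function $\eta_T$ by inserting a cutoff. It yields $\frac34\|\eta_T\alpha\|^2\le\|\eta_T\alpha\|\,\|\eta_T\gamma\|$, and we let $T\to\infty$.

\subsection*{The covariance formula}
Let $A^\epsilon=(L+\epsilon)^{-1}A$. Then $\db A^\epsilon\in L^2$, and $\db L=\Box\db$ gives $(\Box+\epsilon)\db A^\epsilon=\db A$. By the uniqueness just shown,
\begin{equation}
(B,LA^\epsilon)=(\db B,\db A^\epsilon)=(\db B,(\Box+\epsilon)^{-1}\db A).
\end{equation}
The first equality extends from $B\in C_c^\infty$ to polynomials by inserting a cutoff. For $\epsilon\to0$ the right hand side tends to $(\db B,\Box^{-1}\db A)$. On the left $LA^\epsilon\to A-\Pi A$, where $\Pi$ projects onto the kernel of $L$, i.e.\ onto the entire functions in $L^2$.

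Since $\Pi$ commutes with phase rotations, $\Pi A$ is entire and has charge $q\le0$. By its Taylor series it is constant, and zero if $q<0$. In both cases $\Pi A=\E[A]$, which proves Eq.\ref{cov}.

\subsection*{The localisation estimate}
Let $\gamma=\db A$ and $\alpha=\Box^{-1}\gamma$. Let $s=\nu/2$, and let $w$ be the diagonal matrix with entries $w_j=\om(j)^s$. We have to show that $\|w\alpha\|\lesssim1$.

We fix $\theta$ with $0<2\theta<\min(1,s-n/2)$, and measure the size of the field by
\begin{equation}
M=\max\Big(1,\ \max_{j\in\Lambda}|z_j|\,\om(j)^{-\zeta}\Big),\qquad\zeta=\frac{\theta}{2r-2}.
\end{equation}
$M$ is a Lipschitz function of $z$ with constant $1$. By Eq.\ref{dom},
\[
\E M^{2k}\le1+k!\sum_j\om(j)^{-2k\zeta},
\]
and the sum over $\Gamma$ converges for large $k$. All moments of $M$ are therefore bounded uniformly in $\Lambda$ and $\chi$.

Using $\om(x+y)\lesssim\om(x)\om(y)$, Eq.\ref{decay} gives $|\phi(x)|\lesssim M\om(x)^\zeta$. Inserting this into Eq.\ref{W} and using $\nu-\theta>n$, we obtain
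\begin{equation}
|W_{jk}|\lesssim M^{2r-2}\,\om(k)^\theta\,\om(j-k)^{\theta-\nu}.
\end{equation}
The commutator with $w$ gains enough to absorb the growth in $k$. We write
\[
\big|[w,W]_{jk}\big|\lesssim M^{2r-2}\,T_{jk}\,\om(k)^{s-\theta},\qquad
T_{jk}:=|w_j-w_k|\,\om(k)^{2\theta-s}\,\om(j-k)^{\theta-\nu},
\]
and show that $T$ is bounded on $\ell^2(\Gamma)$.

If $|j-k|\le\om(k)/2$, then
\[
|w_j-w_k|\lesssim\om(k)^{s-1}|j-k|\le\om(k)^{s-2\theta}\om(j-k)^{2\theta}.
\]
Thus $T_{jk}\lesssim\om(j-k)^{3\theta-\nu}$, and Schur's test applies because $\nu-3\theta>n$.

If $|j-k|>\om(k)/2$, then $w_j$ and $w_k$ are $\lesssim\om(j-k)^s$. Thus $T_{jk}\lesssim\om(j-k)^{\theta-s}\om(k)^{2\theta-s}$. This part is Hilbert-Schmidt because $s-2\theta>n/2$.

Next, let $\mu=(2r-2)s/\theta$. For any $\epsilon>0$,
\[
M^{2r-2}\om(k)^{s-\theta}\le\epsilon\,\om(k)^s+\epsilon^{1-s/\theta}M^\mu,
\]
as one sees by distinguishing whether or not $\epsilon\,\om(k)^\theta\ge M^{2r-2}$. Choosing $\epsilon$ small we find
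\begin{equation}
\big\|[w,W]\alpha\big\|\le\tfrac12\|w\alpha\|+K'\,\|M^\mu\alpha\|,
\label{comm}
\end{equation}
with $K'$ independent of $\Lambda$ and $\chi$. Here $\|w\alpha\|$ is finite because $\Lambda$ is finite.

The weight $\eta=(M+\mu)^\mu$ obeys $|\db\eta|\le\eta/2$, so that $\|M^\mu\alpha\|\le\frac43\|\eta\gamma\|$ by Eq.\ref{agmon}. Since $A$ is local, $|\gamma_j|\lesssim Y\om(j)^{-\nu}$, where $Y$ has uniformly bounded moments. Hence both $\|\eta\gamma\|$ and $\|w\gamma\|$ are $\lesssim1$.

Finally, $w$ commutes with $L$, so that $\Box(w\alpha)=w\gamma-[w,W]\alpha$. The right hand side is in $L^2$ and $\|\Box^{-1}\|\le1$. With Eq.\ref{comm},
\begin{equation}
\|w\alpha\|\le\|w\gamma\|+\tfrac12\|w\alpha\|+\tfrac43K'\|\eta\gamma\| .
\end{equation}
Therefore $\|w\alpha\|\lesssim1$, which is Eq.\ref{loc}.

\end{document}
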